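\documentclass[oneside,11pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cl}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{An exact median-type Hajnal--Szemer\'edi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Piguet and Saumell [A median-type condition for graph tiling, European J.\ Combin.\ {\bf 77} (2019)] proved that, in large graphs and up to an error term, only a certain fraction of the vertices has to meet the degree bound of Koml\'os' tiling theorem. We treat the degree bound $\delta$ and the number $m$ of vertices meeting it as independent parameters. For all $n$, $r$ and $m>\delta$ we determine exactly how many disjoint copies of $K_r$ are forced in an $n$-vertex graph, which strengthens the Hajnal--Szemer\'edi theorem. For $m\le\delta$ we determine this number asymptotically. For an arbitrary tile $H$ and $m>\delta$ we reduce the asymptotic problem to host graphs with boundedly many vertex classes, and we solve it in closed form when $H$ is complete multipartite.
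\end{abstract}

\section{Introduction and Results}

How many vertex-disjoint copies of a graph $H$ must a graph $G$ contain, if we know only something about its degrees? A family of such copies is an \emph{$H$-tiling}, and the largest size of one is the \emph{$H$-tiling number} $\nu_H(G)$. When the minimum degree is given, the Hajnal--Szemer\'edi theorem~\cite{HS} provides the exact answer for cliques, and Koml\'os~\cite{K} found the asymptotic answer for every $H$.

The minimum degree is sensitive to a single vertex, and several weaker hypotheses have been studied. Kierstead and Kostochka~\cite{KKOre} proved an exact Ore-type version of the Hajnal--Szemer\'edi theorem, recently extended by Kim and Xiang~\cite{KX}. Balogh, Kostochka and Treglown~\cite{BKT} conjectured a degree sequence version. Asymptotic results of that kind are due to Treglown~\cite{T} and to Hyde, Liu and Treglown~\cite{HLT}. These hypotheses still constrain every vertex. Motivated by the Loebl--Koml\'os--S\'os conjecture, Piguet and Saumell allowed a part of the graph to be arbitrary.

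\begin{theorem}[Piguet and Saumell~\cite{PS}]\label{thm:PS}
Let $H$ be a graph on $h$ vertices having an $r$-colouring with classes of sizes $\ell_1\ge\dots\ge\ell_r>0$, and let $0<x<1/h$ and $\eta>0$. If $n$ is large and at least $(1+\eta)(r-2+xh)\frac n{r-1}$ vertices of an $n$-vertex graph $G$ have degree at least $(1+\eta)(r-2+x\ell_r)\frac n{r-1}$, then $\nu_H(G)\ge xn$.
\end{theorem}

They asked how much of the error term is necessary. Their theorem also ties the degree bound to the number of vertices meeting it. We study the problem with these two quantities unrelated.

\begin{definition}[$(n,m,\delta)$-graph]
An \emph{$(n,m,\delta)$-graph} is an $n$-vertex graph in which at least $m$ vertices have degree at least $\delta$. For integers $0\le m\le n$ and $0\le\delta<n$, let $\nu_H(n,m,\delta)$ be the least $H$-tiling number of such a graph.
\end{definition}

Throughout this section $r\ge2$ and $k:=n-\delta$. Our main result is an exact formula, valid for every $n$.

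\begin{theorem}\label{thm:main}
If $m>\delta$, then $\nu_{K_r}(n,m,\delta)=\max\{0,t\}$, where
\[
t=\min\left\{\,n-(r-1)k,\ \left\lfloor\frac{m-(r-2)k}{2}\right\rfloor,\ \left\lfloor\frac mr\right\rfloor\right\}.
\]
\end{theorem}

The case $m=n=rk$ is the Hajnal--Szemer\'edi theorem, which we use in the proof. Applied directly to the $m$ vertices of large degree, that theorem gives only $m-(r-1)k$ cliques when $m\le rk$, and so gives nothing for $m\le(r-1)k$. Taking $k=\lfloor\frac{n-t}{r-1}\rfloor$ in Theorem~\ref{thm:main} shows that, for cliques and an integer $t=xn$, Theorem~\ref{thm:PS} holds with $\eta=0$ and with no lower bound on $n$.

In the remaining range the answer is different, and we determine it asymptotically.

\begin{theorem}\label{thm:few}
Let $r$ be fixed. If $m\le\delta$, then $\nu_{K_r}(n,m,\delta)=\max\{0,t\}+o(n)$, where
\[
t=\min\left\{\,m-(r-2)k,\ \frac m{r-1},\ \frac{\delta-(r-2)k}2,\ \frac\delta r\right\}.
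\]
\end{theorem}

For other tiles we obtain the best bound that can be stated in terms of colour class sizes.

\begin{theorem}\label{thm:classes}
Let $H$ be a fixed graph having an $r$-colouring with classes of sizes $\ell_1\ge\dots\ge\ell_r>0$. Then $\nu_H(n,m,\delta)\ge t-o(n)$, where
\begin{equation}\label{eq:t}
t=\min\left\{\frac{n-(r-1)k}{\ell_r},\ \min_{0\le j\le r-2}\ \frac{m-jk}{\ell_{j+1}+\dots+\ell_r}\right\}.
\end{equation}
If $H$ is the complete $r$-partite graph with these classes and $m>\delta$, then $\nu_H(n,m,\delta)\le\max\{0,t\}$.
\end{theorem}

At Koml\'os' degree bound, where $k=(1-x\ell_r)\frac n{r-1}$, a tiling of size $(x-o(1))n$ is therefore forced once
\[
m\ge\max\big\{xhn,\ (r-2)k+x(\ell_{r-1}+\ell_r)n\big\}.
\]
Here only $j=0$ and $j=r-2$ matter, since $jk+x(\ell_{j+1}+\dots+\ell_r)n$ is convex in $j$. This is a smaller fraction of the vertices than in Theorem~\ref{thm:PS} unless $\ell_1=\dots=\ell_{r-1}$.

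Let us verify the upper bounds in these three theorems. Suppose that $H$ is complete $r$-partite and $m>\delta$. If $n\le(r-1)k$, a complete $(r-1)$-partite graph with parts of size at most $k$ contains no copy of $H$. Otherwise $m>(r-2)k$, and we use two constructions.
\begin{itemize}
\item Take the join of $r-1$ independent sets of size $k$ and a clique of order $n-(r-1)k$. All degrees are at least $\delta$, and every copy of $H$ has a whole colour class in the clique.
\item For $0\le j\le r-2$, take the disjoint union of a clique $W$ of order $m-jk$ and an independent set $S$ of size $n-m<k$. Form its join with $j$ independent sets of size $k$. All vertices outside $S$ have degree at least $\delta$. No vertex of $S$ lies in a $K_r$, so every copy of $H$ avoids $S$ and has at least $r-j$ whole classes in $W$.
\end{itemize}
This proves the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:classes}. If $m\le\delta$, every $(n,\delta+1,\delta)$-graph is an $(n,m,\delta)$-graph, which accounts for the last two terms in Theorem~\ref{thm:few}. For the second term, join $K_m$ to an independent set of size $n-m$. For the first term, replace $K_m$ by the join of $r-2$ independent sets of size $k$ and a clique of order $m-(r-2)k$; if $m<(r-2)k$, use smaller sets and no clique.

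Finally, for every $H$ and $m>\delta$, the problem can be restricted to a family of host graphs with boundedly many parameters.

\begin{definition}[Template]
An \emph{$h$-template} is a graph whose vertices are partitioned into possibly empty sets $B_1,\dots,B_h,W,S$ as follows. The sets $B_i$ and $S$ are independent, and $W$ is a clique. Any two of $B_1,\dots,B_h,W$ are completely joined. The neighbourhood of each vertex of $S$ is a union of some of the sets $B_i$.
\end{definition}

\begin{theorem}\label{thm:template}
Let $H$ be a graph on $h$ vertices, let $\eta>0$, and let $n$ be sufficiently large. For integers $m>\delta$ and every $(n,m,\delta)$-graph $G$, there is an $h$-template $T$ which is an $(n,m-\eta n,\delta-\eta n)$-graph and satisfies $\nu_H(T)\le\nu_H(G)+\eta n$.
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. The proof carries the forest and blossom construction of Edmonds~\cite{Ed} from matchings over to clique tilings. It is combined with a count modelled on the use of terminal classes by Kierstead and Kostochka~\cite{KK}. The asymptotic theorems follow the approach of~\cite{PS} through regularity, LP-duality and a greedily chosen light clique. To this we add the symmetrisation of Erd\H os~\cite{Er}, with vertices selected by their weight in a fractional cover.

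\section{Notation and Preliminaries}

We count each vertex as one of its own non-neighbours. For a positive integer $k$, a set $L\subseteq V(G)$ is \emph{$k$-high} if each of its vertices has at most $k$ non-neighbours in $G$. We write $X+y$ for $X\cup\{y\}$ and $X-y$ for $X\setminus\{y\}$.

\subsection{Tiles, bases and completions}

\begin{theorem}[Hajnal and Szemer\'edi~\cite{HS}]\label{thm:HS}
If each vertex of a graph has at most $k$ non-neighbours, then its vertex set can be partitioned into $k$ cliques, possibly empty, whose orders differ by at most one.
\end{theorem}

\begin{definition}[Tile, base, completion]
Fix $r\ge2$ and a graph $G$. A \emph{tile} is a clique of order $r$, and a \emph{base} is a clique of order $r-1$. A vertex set is \emph{tileable} if it can be partitioned into tiles. A set $C$ is \emph{nearly tileable} if it can be partitioned into one base and some tiles, whose number we denote by $a(C)$. Its set of \emph{completions} is
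\[
Y(C):=\{y\in V(G)\setminus C\,:\,C+y\text{ is tileable}\}.
\]
\end{definition}

A base inside a $k$-high set has at least $n-(r-1)k$ completions. A single tile can contain $r$ of them. The next proposition shows that, once the tiles may be rearranged, each tile costs at most two.

\begin{prop}\label{prop:completions}
Let $1\le t\le k$, and let $L$ be a $k$-high set in a graph $G$ on $n\ge(r-1)k+t$ vertices. Then every nearly tileable set $C\subseteq L$ satisfies $|Y(C)|\ge t-2a(C)$.
\end{prop}

\subsection{Fractional covers and the regularity lemma}

\begin{definition}[Fractional hom$_H$-cover~\cite{PS}]
A function $c:V(G)\to[0,\infty)$ is a \emph{fractional hom$_H$-cover}, or just a \emph{cover}, if $\sum_{w\in V(H)}c(\varphi(w))\ge1$ for every homomorphism $\varphi:H\to G$. Its size is $\|c\|:=\sum_vc(v)$, and $\tau_H(G)$ is the least size of a cover.
\end{definition}

Clearly $\nu_H(G)\le\tau_H(G)$. The following approximate converse is the argument of~\cite[Section~3]{PS}, stated for arbitrary parameters.

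\begin{lem}\label{lem:transfer}
For every $H$ and $\eta>0$ and all large $n$, the following holds. For every $(n,m,\delta)$-graph $G$ there is an $(n,m-\eta n,\delta-\eta n)$-graph $G_1$ with $\tau_H(G_1)\le\nu_H(G)+\eta n$.
\end{lem}

\begin{proof}
Choose $\varepsilon\ll d\ll\eta$. The degree form of the regularity lemma~\cite{KS} gives a set $U_0$ of at most $\varepsilon n$ vertices, a partition of the other vertices into boundedly many clusters of a common size $s$, and a spanning subgraph of $G$ in which each degree has dropped by at most $(d+\varepsilon)n$. In this subgraph the clusters are independent, and every pair of them is $\varepsilon$-regular with density $0$ or at least $d$. Let $R$ be the graph on the clusters formed by the pairs of positive density. Define $G_1$ on $V(G)$ by joining these pairs completely and adding no other edges. Each vertex outside $U_0$ has lost at most $(d+2\varepsilon)n$ from its degree, so $G_1$ has the required degrees. Lifting a cover of $R$ and giving weight $1$ to $U_0$ shows that $\tau_H(G_1)\le s\tau_H(R)+\varepsilon n$.

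By LP-duality, the homomorphisms $\varphi:H\to R$ have weights $f(\varphi)\ge0$ with sum $\tau_H(R)$ such that $\sum_\varphi f(\varphi)|\varphi^{-1}(U)|\le1$ for every cluster $U$. For each $\varphi$, choose $\lfloor(1-\sqrt\varepsilon)f(\varphi)s\rfloor$ copies of $H$ in $G$ placed according to $\varphi$, one at a time and all disjoint. At least $\sqrt\varepsilon s$ vertices of each cluster remain unused throughout, so the standard slicing and embedding lemmas~\cite{KS} supply each copy. Hence $\nu_H(G)\ge(1-\sqrt\varepsilon)s\tau_H(R)-O(1)$. As $s\tau_H(R)\le n$, the lemma follows.
\end{proof}

The asymptotic theorems rest on three statements about covers. In each of them $G$ has $n$ vertices, $L$ is a $k$-high set of size $m$, and $S:=V(G)\setminus L$. We call $G$ \emph{symmetric on $L$} if $G[L]$ is complete multipartite, $S$ is independent, and the neighbourhood of every vertex of $S$ is a union of parts of $G[L]$.

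\begin{prop}\label{prop:sym}
For every graph $H$ on $h$ vertices there is a graph $G'$ on $V(G)$, symmetric on $L$, in which $L$ is $k$-high and $\tau_H(G')\le\tau_H(G)$. If $|S|<k$, then $G'$ can be taken to be an $h$-template.
\end{prop}

\begin{prop}\label{prop:classes}
If $H$ is as in Theorem~\ref{thm:classes} and $t$ is given by~\eqref{eq:t}, then $\tau_H(G)\ge t$.
\end{prop}

\begin{prop}\label{prop:few}
Let $t>0$, and suppose that
\begin{equation}\label{eq:few}
m-jk\ge(r-1-j)t\quad\text{and}\quad n-(j+1)k\ge(r-j)t\qquad(0\le j\le r-2).
\end{equation}
Then $\tau_{K_r}(G)\ge t$.
\end{prop}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The plan is as follows. Among the vertices of large degree we find some tiles, together with two bases for every tile that is still missing. We grow a forest from the bases. Its nodes are nearly tileable sets, which play the role of blossoms. When the forest can no longer be extended or contracted, no completion of a node lies in another node or in an untouched tile. Proposition~\ref{prop:completions} then allows us to complete enough nodes greedily.

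It remains to prove the lower bound, so let $t\ge1$ and let $G$ be an $(n,m,\delta)$-graph. Let $L$ be a $k$-high set of size $m$. If $t>k$, we replace $k$ by $t$; the set $L$ remains $k$-high, and $n\ge m\ge rt$. In either case
\begin{equation}\label{eq:hyp}
t\le k,\qquad n\ge(r-1)k+t,\qquad |L|\ge(r-2)k+2t.
\end{equation}

Call $p\in\{0,\dots,t\}$ \emph{attainable} if $L$ contains $p$ tiles and $2(t-p)$ bases, all disjoint.

\begin{cl}
Some $p$ is attainable.
\end{cl}

\begin{proof}
Apply Theorem~\ref{thm:HS} to the subgraph induced by $(r-2)k+2t$ vertices of $L$. If $2t\le k$, then $2t$ of the $k$ cliques are bases, so $0$ is attainable. Otherwise there are $2t-k$ tiles and $2(k-t)$ bases, so $2t-k$ is attainable.
\end{proof}

Let $p$ be the largest attainable number. We may assume that $p<t$. Let $V_0\subseteq L$ be the union of the corresponding tiles and bases.

A \emph{blossom} is a nearly tileable set $C$ such that $C-y$ contains $a(C)$ disjoint tiles for every $y\in C$. In particular, every base is a blossom. A \emph{decomposition} consists of
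\begin{itemize}
\item a partition of $V_0$ into a tileable set $N$, a set $K$, and a family $\mathcal C$ of blossoms;
\item a forest with node set $\mathcal C$ and exactly $2(t-p)$ trees, whose edges are labelled bijectively by the vertices of $K$, so that the label of each edge $CC'$ lies in $Y(C)\cap Y(C')$.
\end{itemize}
There is a decomposition in which $\mathcal C$ consists of the bases, $N$ is the union of the tiles, and $K=\emptyset$. Choose a decomposition with $|N|$ minimum and, subject to this, with $|\mathcal C|$ minimum. Put $b:=|N|/r+\sum_{C\in\mathcal C}a(C)$. We have $|V_0|=rb+(r-1)|\mathcal C|+|K|$, and also $|V_0|=rp+2(r-1)(t-p)$. Counting the edges of the forest and comparing these expressions gives
\begin{equation}\label{eq:count}
|\mathcal C|=|K|+2(t-p)\qquad\text{and}\qquad b+|K|=p.
\end{equation}

\begin{cl}\label{cl:N}
For every $C\in\mathcal C$ we have $Y(C)\cap N=\emptyset$.
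\end{cl}

\begin{proof}
Suppose that $y\in Y(C)\cap N$, and let $X$ be the tile containing $y$ in a partition of $N$ into tiles. Remove $X$ from $N$, make the base $X-y$ a new node, and join it to $C$ by an edge labelled $y$. This is a decomposition with smaller $N$.
\end{proof}

\begin{cl}\label{cl:C}
For distinct $C,C'\in\mathcal C$ we have $Y(C)\cap C'=\emptyset$.
\end{cl}

\begin{proof}
Suppose that $y\in Y(C)\cap C'$.

\emph{Case 1: $C$ and $C'$ lie in different trees.} Root these trees at $C$ and $C'$, and root the others arbitrarily. Complete every non-root node by the label of the edge to its parent. Complete $C$ by $y$, and take $a(C')$ disjoint tiles in $C'-y$. Each other root splits into its tiles and a base. Together with $N$, this gives $b+|K|+1=p+1$ tiles and $2(t-p)-2$ bases, all disjoint and all in $L$. This contradicts the choice of $p$.

\emph{Case 2: $C$ and $C'$ lie in the same tree.} Let $C=C_0,C_1,\dots,C_l=C'$ be the path between them, and let $x_i$ be the label of $C_{i-1}C_i$. Put
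\[
D:=C_0\cup\dots\cup C_l\cup\{x_1,\dots,x_l\}.
\]
Rooting the path at $C_i$ shows that $D\setminus C_i$ is tileable, for every $i$. This has three consequences. The set $D$ is nearly tileable, with $a(D)=l+\sum_ia(C_i)$. We have $Y(C_i)\setminus D\subseteq Y(D)$. Finally, $D-z$ contains $a(D)$ disjoint tiles whenever $z\in C_i$.

The set $D-x_i$ also contains $a(D)$ disjoint tiles. Indeed, it is partitioned into the sets
\[
C_0+y,\qquad C_j+x_j\ \ (1\le j<i),\qquad C_j+x_{j+1}\ \ (i\le j<l),\qquad C_l-y.
\]
Here each of $C_0,\dots,C_{l-1}$ has been completed, and $C_l-y$ contains $a(C_l)$ disjoint tiles. Thus $D$ is a blossom.

Contract the path to the single node $D$, and remove $x_1,\dots,x_l$ from $K$. The remaining labels are still valid, and the number of trees is unchanged. We obtain a decomposition with the same $N$ and fewer nodes, a contradiction.
\end{proof}

By~\eqref{eq:count} and $p<t$, we have $|\mathcal C|=(t-b)+(t-p)\ge t-b+1$. Set aside a node with the largest value of $a(C)$. Every other node $C$ satisfies $2a(C)\le b$, so $|Y(C)|\ge t-b$ by~\eqref{eq:hyp} and Proposition~\ref{prop:completions}. We can therefore choose distinct completions for $t-b$ of the nodes, one after another. By Claims~\ref{cl:N} and~\ref{cl:C}, these vertices lie outside $N$ and outside all nodes. The set $N$ and the nodes contain $b$ disjoint tiles, and each completion adds one more. Hence $G$ contains $t$ disjoint tiles.\qed

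\section{Proof of Proposition~\ref{prop:completions}}

Partition $C$ into a base $R$ and tiles. Choose a longest sequence $X_1,\dots,X_a$ of distinct tiles from this partition such that, for every $i$, there is $x_i\in X_i$ for which
\begin{equation}\label{eq:chain}
(R\cup X_1\cup\dots\cup X_{i-1})+x_i\quad\text{is tileable.}
\end{equation}
Let $A:=R\cup X_1\cup\dots\cup X_a$. A completion of $A$ inside $C$ would extend the sequence. Since $C\setminus A$ is tileable, it follows that $Y(A)\subseteq Y(C)$. It is therefore enough to show that $|Y(A)|\ge t-2a$.

If $a=0$, then $R$ has at least $n-(r-1)k\ge t$ common neighbours. If $2a\ge t$, there is nothing to prove. So assume that $a\ge1$ and $2a<t\le k$. Then
\begin{equation}\label{eq:q}
q:=k-a-1\ge\frac{k-1}2\qquad\text{and}\qquad n-|A|=n-(r-1)-ra\ge(r-1)q+t-a.
\end{equation}

Call a vertex $z\in X_a$ \emph{loose} if $(A\setminus X_a)+z$ is tileable, and \emph{rigid} otherwise. Let $j$ be the number of loose vertices. Since $x_a$ is loose, $j\ge1$.

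\begin{cl}\label{cl:rigid}
A rigid vertex has at most $q$ non-neighbours outside $A$.
\end{cl}

\begin{proof}
If $z\in X_a$ is adjacent to all of $R$, then it is loose. If it is adjacent to all of $X_i$ for some $i<a$, then $X_i-x_i+z$ is a tile, and $z$ is loose by~\eqref{eq:chain}. Hence a rigid vertex has a non-neighbour in each of $R,X_1,\dots,X_{a-1}$. Counting the vertex itself, it has at least $a+1$ non-neighbours in $A$.
\end{proof}

Let $B:=V(G)\setminus(A\cup Y(A))$. If $z$ is loose and $v\in B$, then $v$ has a non-neighbour in $X_a-z$. Otherwise $X_a-z+v$ would be a tile, and $v$ would complete $A$. Consequently, every vertex of $B$ has either a rigid non-neighbour or at least two loose non-neighbours.

If $j=1$, Claim~\ref{cl:rigid} gives $|B|\le(r-1)q$. If $j\ge2$, we also use that a loose vertex has at most $k-1$ non-neighbours in $B$, and obtain
\[
|B|\le(r-j)q+j\cdot\frac{k-1}2\overset{\eqref{eq:q}}{\le}(r-2)q+k-1=(r-1)q+a.
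\]
In both cases~\eqref{eq:q} yields $|Y(A)|=n-|A|-|B|\ge t-2a$.\qed

\section{Proofs of Theorems~\ref{thm:few}, \ref{thm:classes} and~\ref{thm:template}}

Let $\eta>0$, let $G$ be a large $(n,m,\delta)$-graph, and let $G_1$ be given by Lemma~\ref{lem:transfer}. Put $k:=n-\delta$ and $e:=\lfloor\eta n\rfloor$. Then $G_1$ has a $(k+e)$-high set $L$ of size $\max\{0,m-e\}$.

For Theorem~\ref{thm:classes}, apply Proposition~\ref{prop:classes} to $G_1$. Replacing $m$ and $k$ by $m-e$ and $k+e$ lowers~\eqref{eq:t} by at most $re$. Hence $\nu_H(G)\ge t-(r+1)\eta n$.

For Theorem~\ref{thm:few}, note that the inequalities~\eqref{eq:few} are linear in $j$, so it suffices to check them for $j=0$ and $j=r-2$. These four inequalities correspond to the four terms in the theorem. Thus, if $t-re>0$, Proposition~\ref{prop:few} applies to $G_1$ with $t-re$ in place of $t$. In any case $\nu_{K_r}(G)\ge t-(r+1)\eta n$.

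For Theorem~\ref{thm:template}, the assumption $m>\delta$ gives $n-|L|<k+e$. Proposition~\ref{prop:sym} provides an $h$-template $T$ in which $L$ is $(k+e)$-high, and
\[
\nu_H(T)\le\tau_H(T)\le\tau_H(G_1)\le\nu_H(G)+\eta n.
\]
This proves all three theorems.\qed

\section{Proofs of Propositions~\ref{prop:sym}, \ref{prop:classes} and~\ref{prop:few}}

The first two proofs use the same greedy clique. Let $c$ be a smallest cover of $G$. Having chosen $v_1,\dots,v_{i-1}$, let $L_i$ be the set of their common neighbours in $L$, with $L_1=L$. As long as $L_i\ne\emptyset$, choose $v_i\in L_i$ of least weight. This produces a clique $v_1,\dots,v_q$ with $c(v_1)\le\dots\le c(v_q)$, and $|L_{j+1}|\ge m-jk$ for $0\le j\le q$. The sets $B_i:=L_i\setminus L_{i+1}$ partition $L$, and $v_i$ is a lightest vertex of $B_i$.

\begin{proof}[Proof of Proposition~\ref{prop:sym}]
Let $G'$ be symmetric on $L$ with parts $B_1,\dots,B_q$, where $u\in S$ is joined to $B_i$ exactly when $uv_i\in E(G)$. Every non-neighbour in $G'$ of a vertex of $B_i$ is a non-neighbour of $v_i$ in $G$. So $L$ is $k$-high in $G'$. The map $\psi$ that fixes $S$ and sends $B_i$ to $v_i$ is a homomorphism from $G'$ to $G$. Hence $c\circ\psi$ is a cover of $G'$, and its size is at most $\|c\|$.

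If $q\le h$, then $G'$ is already an $h$-template. Suppose that $q>h$ and $|S|<k$. Turn $W:=\bigcup_{i>h}B_i$ into a clique and delete all edges between $W$ and $S$. The result is an $h$-template $T$. A vertex of $W$ has $|S|+1\le k$ non-neighbours, so $L$ remains $k$-high.

We check that $c\circ\psi$ is a cover of $T$. Let $\varphi:H\to T$ be a homomorphism and let $U:=\varphi^{-1}(W)$. At least $|U|$ of the sets $B_1,\dots,B_h$ miss the image of $\varphi$. Send $U$ injectively to the corresponding vertices $v_i$, and map the rest of $H$ by $\psi\circ\varphi$. As $W$ has no neighbours in $S$, this is a homomorphism from $H$ to $G$. Its weight under $c$ is at most the weight of $\varphi$ under $c\circ\psi$, so the latter is at least $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:classes}]
We may assume that $t>0$. Then $m>(r-2)k$, so $q\ge r-1$. Moreover, $v_1,\dots,v_{r-1}$ have at least $n-(r-1)k\ge t\ell_r$ common neighbours in $G$. Let $u$ be a lightest one. Define a homomorphism $\varphi$ by sending the $i$-th colour class of $H$ to $v_i$ for $i<r$, and the last class to $u$. We claim that, for every $z\ge0$,
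\begin{equation}\label{eq:layers}
|\{v\in V(G):c(v)>z\}|\ge t\,|\{w\in V(H):c(\varphi(w))>z\}|.
\end{equation}
If $c(v_{r-1})>z$, take the least $j$ with $c(v_{j+1})>z$. The left side is at least $|L_{j+1}|\ge m-jk$, and the right side is at most $t(\ell_{j+1}+\dots+\ell_r)\le m-jk$. If $c(v_{r-1})\le z<c(u)$, the left side is at least $t\ell_r$, which equals the right side. Otherwise the right side is zero. Integrating~\eqref{eq:layers} over $z$ gives $\|c\|\ge t\sum_wc(\varphi(w))\ge t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:few}]
We use induction on $r$. By Proposition~\ref{prop:sym}, we may assume that $G$ is symmetric on $L$. Let $c$ be a smallest cover, and suppose that $\|c\|<t$. Vertices in the same part of $L$ have the same neighbourhood, so $c$ is constant on each part. We call this value the weight of the part.

\begin{cl}
There are at least $r$ parts, and the weights of the $r$ lightest parts sum to $1$.
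\end{cl}

\begin{proof}
First suppose that $c(v)=0$ for some $v\in L$. If $r=2$, then $v$ has at least $n-k\ge2t$ neighbours, each of weight at least $1$, a contradiction. If $r\ge3$, delete a set of $k$ vertices containing all non-neighbours of $v$. On the remaining graph $c$ is a cover for $K_{r-1}$, and~\eqref{eq:few} holds with $r-1$ in place of $r$. This contradicts the induction hypothesis.

So $c$ is positive on $L$. Consider an optimal fractional $K_r$-tiling, which has size $\|c\|$. By complementary slackness it saturates every vertex of $L$, and every clique in its support has weight exactly $1$ under $c$. Since $m\ge(r-1)t>(r-1)\|c\|$, one of these cliques lies in $L$. Any $r$ parts have total weight at least $1$, and the claim follows.
\end{proof}

Fix a family $Q$ of $r$ lightest parts, and let $\alpha$ be the largest weight among them. We now shrink $S$ one vertex at a time. Throughout, the graph stays symmetric on $L$, the set $L$ stays $k$-high, and $|L|$ does not decrease. Some vertices will be set aside; including them, the number of vertices stays $n$ and the total weight does not increase.

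Suppose that $|S|\ge k$. A part $B$ has at least $|S|-k+|B|$ neighbours in $S$. There are at least $r$ parts and $|L|>(r-2)k$, so
\[
\sum_B\big(|S|-k+|B|\big)\ge r(|S|-k)+|L|>(r-2)|S|.
\]
Hence some $u\in S$ is adjacent to at least $r-1$ parts.
\begin{itemize}
\item If $u$ is adjacent to all parts in $Q$, then it forms a tile with vertices from the $r-1$ lightest parts, and so $c(u)\ge\alpha$. Set $u$ aside.
\item Otherwise choose a family $J$ of $r-1$ parts adjacent to $u$, including all such parts in $Q$. Delete $u$ and one vertex from each part in $J\setminus Q$, discarding any part that becomes empty. Add one vertex to each part in $Q\setminus J$, with the weight and neighbourhood of that part. Then $|L|$ grows by one. The total weight does not increase, since $c(u)$ and the weights of the parts in $J$ sum to at least $1$. Each enlarged part was non-adjacent to $u$, so $L$ stays $k$-high.
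\end{itemize}
After either step, $c$ is still a cover and $Q$ is still a family of $r$ lightest parts.

Once $|S|<k$, put the vertices that were set aside into $L$ as parts of size one, with no neighbours in $S$. Each of them has $|S|+1\le k$ non-neighbours. A tile containing one of them lies in $L$, and it has weight at least $1$ because the new parts have weight at least $\alpha$. We now have an $n$-vertex graph with a $k$-high set of size more than $n-k$ and a cover of size less than $t$. By the second family of inequalities in~\eqref{eq:few}, this contradicts Proposition~\ref{prop:classes} for $H=K_r$.
\end{proof}

\section{Final remarks}

Our results leave part of the median-type problem open. For cliques and $m\le\delta$ we have only an asymptotic answer. We do not know whether the constructions of Section~1 are exactly extremal in this range. For general $H$, Theorem~\ref{thm:template} gives a finite-dimensional problem but no closed formula. If $m\le\delta$, Proposition~\ref{prop:sym} still applies, but we have no bound on the number of parts. The example for $K_{3,3,3}$ in~\cite{PS} shows that an error term is needed for some tiles that are not cliques.

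The proof of Theorem~\ref{thm:main} yields slightly more than stated: every tile it produces has at least $r-1$ vertices of degree at least $\delta$. This also explains why it does not settle the conjecture of Balogh, Kostochka and Treglown~\cite{BKT}, where tiles with several vertices of small degree may be unavoidable. Is there a version of Proposition~\ref{prop:completions} for nearly tileable sets that contain such vertices?

\end{document}
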